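\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}

\title{Exact threshold and limiting level statistics in correlated disordered chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the large-size level statistics of tight-binding chains whose normalized site energies have a $1/k^\beta$ power spectrum, for every $\beta>1$ except $\beta=2$. Simulations have placed the end of the Poisson regime at $\beta=1.55\pm0.05$. We prove that it ends at $\beta=2$. For $1<\beta<2$ the levels form a Poisson process. For $\beta>2$ they form a superposition of independent equidistant ladders, one for each classically allowed interval of the potential. This gives closed formulas for the spacing distribution and the number variance.
\end{abstract}

\maketitle

The spacings between energy levels distinguish insulators from metals \cite{shk}. Poisson statistics has been proved for localized systems with short-range or weakly correlated disorder \cite{min,klo}. For 1D models with weak or decaying short-range disorder, equidistant and intermediate statistics are also known rigorously \cite{kvv}.

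Much less is known for the long-range correlated chain of de Moura and Lyra \cite{mou}, whose site energies have power spectrum $1/k^\beta$. Scaling arguments and simulations give a localization length of order $N^{\beta-1}$, which reaches the system size $N$ at $\beta=2$ \cite{kan,pir}. Simulations also associate metallic states with H\"older exponents above $1/2$ \cite{gar}. Yet Carpena, Bernaola-Galv\'an and Ivanov \cite{car} concluded from finite-size fits that Poisson statistics ends already at $\beta=1.55\pm0.05$, and that a new family of spacing distributions takes over. To our knowledge that family has not been identified, and neither regime of the level statistics has been established analytically.

Here we prove that the threshold is $\beta_c=2$, and we obtain the limiting statistics on both sides. We treat the original ensemble, with fixed Fourier amplitudes and random phases. Its $N$ site energies depend on only $N/2$ random variables and remain correlated across the whole chain, so the theorems cited above do not apply.

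The hamiltonian of the open chain is
\begin{equation}
(H\psi)_n=\psi_{n+1}+\psi_{n-1}+\xi_n\psi_n,
\end{equation}
with $\psi_0=\psi_{N+1}=0$. The site energies are $\xi_n=W_N(n/N)$, where
\begin{equation}
W_N(x)=c_N\sum_{1\le k\le N/2}k^{-\beta/2}\cos(2\pi kx+\phi_k).
\label{pot}
\end{equation}
The phases $\phi=(\phi_k)$ are independent and uniform, and $c_N$ gives each sample unit variance. Thus $c_N$ depends on no phase except $\phi_{N/2}$. We take $\beta>1$, for which $c_N\to c_\infty>0$ and $W_N$ tends to a continuous random profile $W$.

Let $F(y)$ be the integrated density of levels of a clean chain, so that $F'(y)=1/(\pi\sqrt{4-y^2})$ for $|y|<2$. We set $F'=0$ elsewhere and define
\begin{align}
\rho(E,x)&=F'(E-W(x)),\nonumber\\
\bar g(E)&=\int_0^1F(E-W(x))\,dx .
\end{align}
The limiting density of levels is $\rho(E)=\bar g'(E)=\int_0^1\rho(E,x)dx$, which is finite for almost every $E$. We unfold the spectrum $E_1<\dots<E_N$ with $\bar g$, obtaining the spacings $s_i=N[\bar g(E_{i+1})-\bar g(E_i)]$.

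A \emph{well} at energy $E$ is a connected component $I$ of $\{x\in(0,1):|E-W(x)|<2\}$. There may be infinitely many. Put
\begin{equation}
T_I=\int_I\rho(E,x)\,dx,\qquad p_I=T_I/\rho(E).
\end{equation}
To sample the spectrum we draw $E$ from a standard Gaussian, independently of $\phi$, and form the point process $\Pi_N=\{N(E_i-E)\}$. Any other probability density for $E$ gives the same conditional limit.

\textbf{Theorem.} \emph{As $N\to\infty$, $(\phi,E,\Pi_N)$ converges in law to $(\phi,E,\Pi)$. Given $\phi$ and $E$:}

\emph{(i) for $1<\beta<2$, $\Pi$ is a Poisson process of intensity $\rho(E)$;}

\emph{(ii) for $\beta>2$, $\Pi$ is the union over all wells of the ladders $\{\lambda:\omega_I+T_I\lambda\in\mathbb Z\}$, where the $\omega_I$ are independent and uniform modulo $1$.}

\emph{For $0\le u_1<u_2\le1$, the empirical distribution of the $s_i$ with $u_1N<i<u_2N$ in a single chain converges weakly, in probability, to $P(s)=\mathcal G''(s)$ on $s>0$. In case (i), $\mathcal G(s)=e^{-s}$. In case (ii),}
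\begin{equation}
\mathcal G(s)=\int_{u_1<\bar g(E)<u_2}\frac{\rho(E)\,dE}{u_2-u_1}\prod_I(1-p_Is)_+ .
\label{gap}
\end{equation}

Here $y_+=\max(y,0)$. The window used in Ref.~\cite{car} is $u_1=1/3$, $u_2=2/3$.

We first establish three facts, (A)--(C), needed in both regimes. Constants $c,C$ may depend on fixed parameters and, in almost sure statements, on $\phi$. For a potential $V$ we write $q(V)=\sum_n(V_{n+1}-V_n)^2$, and $g(V;E)$ for the number of levels not exceeding $E$.

\textbf{(A)} \emph{Almost surely $W_N\to W$ in the H\"older norm $C^\nu$ for each $\nu<\min\{1,(\beta-1)/2\}$, and in $C^1$ if $\beta>3$. Also}
\begin{equation}
q(\xi)\le\frac CN\sum_{k\le N/2}k^{2-\beta}.
\label{qv}
\end{equation}

This is standard \cite{kah}. By the inequalities of Hoeffding and Bernstein, every partial sum of (\ref{pot}) within a block $K\le k<2K$ is almost surely $O(K^{(1-\beta)/2}\sqrt{\log K})$, and its derivative obeys the same bound times $K$. Summing over dyadic $K$ gives the convergence. Parseval's identity gives (\ref{qv}). Hence $q(\xi)=O(N^{2-\beta})$ for $\beta<3$, and $q(\xi)$ vanishes as a power of $N$ for all $\beta>2$.

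Cutting a bond changes $g$ by at most one. Cut the part of the chain with $n/N$ in an interval $S$ into pieces on which $W$ is nearly constant. This shows that its level count, divided by $N$, tends to $\int_SF(E-W)dx$ uniformly in $E$. Its rescaled levels $\Pi_N^S$ therefore satisfy
\begin{equation}
\Ex[\chi\,\Pi_N^S(J)]\to|J|\,\Ex\Big[\chi\int_S\rho(E,x)dx\Big]
\label{mean}
\end{equation}
for bounded intervals $J$ and bounded continuous $\chi(\phi,E)$. Averaging over $E$ also shows that any $n$ given levels contribute at most $|J|n/N$ to the mean count in $J$.

Our point processes are thus tight, and it suffices to identify their subsequential limits jointly with $Z=(\phi,E)$. The law of $Z$ does not depend on $N$, so such convergence persists on any event determined by $Z$.

We will use the shifts $\phi_k\to\phi_k+t/N$, which preserve the ensemble. They increase $E-\xi_n$ by $[th_k(n/N)+o(1)]/N$, where
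\begin{equation}
h_k(x)=c_\infty k^{-\beta/2}\sin(2\pi kx+\phi_k).
\end{equation}
We include $E\to E+t/N$ as the case $k=0$, with $h_0=1$. It changes the law of $Z$ by $O(1/N)$ in total variation.

The second fact is a semiclassical counting rule for rough potentials. Averaging over energy to control reflections is an idea from the theory of slowly varying and decaying potentials \cite{chr}.

\textbf{(B)} \emph{Let $V'\le V$ be potentials on at most $N$ sites, let $\Lambda$ be a segment, and let $0<\delta,\epsilon<1$. Suppose $V-V'\le c_\delta\epsilon$ on $\Lambda$. Among the energies with $|E-V_n|,|E-V_n'|\le2-\delta$ on $\Lambda$, the inequality}
\begin{multline}
g(V';E)-g(V;E)\\
\ge\sum_{n\in\Lambda}[F(E-V'_n)-F(E-V_n)]-1-\epsilon
\label{wkb}
\end{multline}
\emph{fails on a set of measure at most $C_\delta\epsilon^{-2}q\log^3N$, where $q=q(V|_\Lambda)+q(V'|_\Lambda)$.}

We may assume $q\le1$. Changing signs on alternate sites gives $\psi_{n+1}+\psi_{n-1}=(V_n-E)\psi_n$. The Pr\"ufer angle, $\cot\theta_n=\psi_{n+1}/\psi_n$, obeys
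\begin{equation}
\theta_0=0,\qquad\theta_n=\Phi_{E-V_n}(\theta_{n-1}+\pi/2),
\label{pru}
\end{equation}
where $\Phi_y$ is the time-$y$ flow of $\dot\theta=\sin^2\theta$. This map is monotone in $y$ and $\theta$ and commutes with adding $\pi$. At the last site, $g=\lfloor\theta/\pi+1/2\rfloor$.

Number the sites of $\Lambda$ from $1$. Put $\kappa_n=\pi F(E-V_n)$, $t_n=\tan(\kappa_n/2)$, $\Theta_n=\kappa_1+\dots+\kappa_n$, and
\[
w_n=t_n^{-1/2}(\psi_n-\psi_{n-1})+it_n^{1/2}(\psi_n+\psi_{n-1}).
\]
Define $\alpha_n=\frac12\log(t_{n+1}/t_n)$, keeping $t_n$ constant past the end of $\Lambda$. Since $V_n-E=2\cos\kappa_n$, the amplitude $v_n=e^{-i\Theta_{n-1}}w_n$ satisfies
\[
v_{n+1}=v_n\cosh\alpha_n-\bar v_ne^{-2i\Theta_n}\sinh\alpha_n\equiv(1+A_n)v_n .
\]

The function $\alpha_n$ and its energy derivatives are $O(|V_{n+1}-V_n|)$. Also $|\partial_E(\Theta_n-\Theta_m)|\ge|n-m|/2$, while higher derivatives are $O(|n-m|)$. Insert a smooth energy cutoff and integrate by parts twice. The $(n,m)$ term of $\int|\sum e^{-2i\Theta_n}\sinh\alpha_n|^2dE$ then gains a factor $(1+|n-m|)^{-2}$. Hence the sums $S_B=\sum_{n\in B}A_n$ over dyadic blocks $B$ satisfy
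\begin{equation}
\int\Omega\,dE\le Cq\log N,\qquad\Omega=\sum_B\|S_B\|^2 .
\label{omega}
\end{equation}

Let $P_B$ be the ordered product of the $1+A_n$ on $B$, and let $R_B=P_B-1-S_B$. If $B$ has halves $B',B''$, then
\[
R_B=R_{B'}+R_{B''}+(P_{B''}-1)(P_{B'}-1).
\]
So $y_j=\sum_{|B|=2^j}\|R_B\|$ obeys $y_0=0$ and
\[
y_{j+1}\le y_j+y_j^2+\sum_{|B|=2^j}\|S_B\|^2 .
\]
If $\Omega\le c\epsilon^2/\log^2N$, induction gives $y_j\le2\Omega$, and thus $\|P_B-1\|\le3\sqrt\Omega$. Every initial segment consists of $O(\log N)$ dyadic blocks, so all partial products lie within $\epsilon/10$ of the identity. Across $\Lambda$, the continuously lifted argument of $w$ therefore advances by $\sum\kappa_n$ to within $\epsilon/2$, whatever its initial value. By (\ref{omega}), this holds for both $V$ and $V'$ outside a set of the stated measure.

The angle for $V'$ enters $\Lambda$ no lower than that for $V$. The conversions between $\theta$ and $\arg w$ for the two potentials differ by $O(\max_\Lambda|V-V'|)$. Finally, a lead of at least $j\pi$, with $j$ an integer, persists to the end of the chain by (\ref{pru}). This proves (B).

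The third fact will allow the phase shifts to move distant levels independently.

\textbf{(C)} \emph{Almost surely, for every real $\mu$ on the circle of either of the following kinds, there is $k\ge1$ with $\int h_k\,\mu\ne0$:}

\emph{(a) a nonzero combination of point masses on a finite set $X$;}

\emph{(b) an integrable, essentially unbounded function whose $C^\nu$ norm outside the $u$-neighborhood of a finite set $X$ is $O(u^{-5})$ as $u\to0$, for some $\nu>1/2$.}

Note that $\mu$ may depend on $\phi$. Split it by a smooth dyadic partition of frequencies into its mean and real pieces $\mu_K$ with $K/2<|k|<2K$. We claim that for some rational $b\in(0,1)$ and infinitely many $K$, a fraction $1-o(1)$ of $\|\mu_K\|_2^2$ lies within $u=K^{-b}$ of $X$.

In case (a) this follows from the rapid decay of the convolution kernel beyond distance $1/K$. In case (b) take $7b<\nu-1/2$. We have $\|\mu_K\|_2\ge K^{-1/2-b}$ infinitely often, since otherwise $\sum_K\|\mu_K\|_\infty<\infty$. Cut $\mu$ smoothly at distances between $u/4$ and $u/2$ from $X$. The outer part contributes $O(u^{-6}K^{-\nu})=o(K^{-1/2-b})$ to $\mu_K$. The inner part contributes $O(K^{-10})$ beyond distance $u$. This proves the claim.

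Suppose all $\int h_k\mu$ vanish. Then each $e^{i\phi_k}\int e^{2\pi ikx}\mu_K\,dx$ is real, so
\begin{equation}
\tfrac12\|\mu_K\|_2^2=\iint\Psi(x+y)\mu_K(x)\mu_K(y)\,dx\,dy,
\label{form}
\end{equation}
where $\Psi(x)=\sum_{k=1}^{2K}e^{2i\phi_k+2\pi ikx}$. The $L^2$ norm of such a bilinear form is the largest modulus of a Fourier coefficient of its kernel, here $1$.

On two arcs of length $2u$ we may multiply $\Psi$ by a smooth bump of width $O(u)$, chosen from $O(1/u)$ fixed translates. Each Fourier coefficient of the product is a sum of independent centered terms whose squared moduli total $O(u)$. By Hoeffding's inequality it exceeds $u^{1/4}$ with probability at most $4e^{-c/\sqrt u}$. The coefficients beyond frequency $4K$ are $O(1/(uK))$. By Borel--Cantelli, the restricted forms tend to zero in norm, uniformly in the arcs and for every rational $b\in(0,1)$. The claim now makes the right side of (\ref{form}) $o(\|\mu_K\|_2^2)$. This contradiction proves (C).

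We now turn to regime (i), $1<\beta<2$, and put $\ell=N^{\beta-1}$. We first show that segments much shorter than the chain contain hidden white noise. The argument is related to the reverse heat flow of Ref.~\cite{erd}.

\textbf{(D)} \emph{Fix $0<\gamma<1$. On any segment of at most $N^{1-\gamma}$ sites there is a coupling such that, with probability $1-O(N^{-10})$,}
\begin{equation}
\xi_n=Y_n+\sigma\Gamma_n+O(N^{-10}),\qquad\sigma^2=c/\ell.
\end{equation}
\emph{The $\Gamma_n$ are independent standard Gaussians, independent of $Y$.}

Absorb the origin of the segment into the phases. Let $B=\lfloor N^{\gamma/2}\rfloor$, $M=\lfloor N/(8B)\rfloor$ and $k_j=N(j-\frac12)/(2M)$ for $1\le j\le M$. The groups of modes $k\in[k_j,k_j+B)$ are disjoint and lie below $N/2$, and $k\le2k_j$ in each. Put $u_k=(k-k_j)/B$. For a large fixed $R$, Taylor's formula gives the contribution of group $j$, up to $O(N^{-12})$, as
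\begin{gather*}
c_Nk_j^{-\beta/2}\sqrt B\,\mathrm{Re}\Big[e^{2\pi ik_jn/N}\sum_{r=0}^R\frac{(2\pi iBn/N)^r}{r!}X_r\Big],\\
X_r=B^{-1/2}\sum_k(k/k_j)^{-\beta/2}u_k^re^{i\phi_k}.
\end{gather*}

The characteristic function of $X\in\mathbb C^{R+1}$ is the Bessel product
\[
\prod_kJ_0\Big(B^{-1/2}(k/k_j)^{-\beta/2}\Big|\sum_r\bar t_ru_k^r\Big|\Big).
\]
By equivalence of norms on polynomials of degree $R$, the last modulus is comparable to $|t|$ for a fixed fraction of the $k$. Hence the covariance $\Sigma$ of $X$ lies between $c$ and $C$, and the product has modulus at most $e^{-c\min(|t|^2,B)}$. For any fixed $K$, expansion on $|t|\le\log B$ gives
\[
e^{-t\cdot\Sigma t/2}[1+p(t)]+O(B^{-K-1}).
\]
Here $p$ is an even real polynomial of bounded degree, with $p(0)=0$ and coefficients $O(1/B)$.

Add to $X$ an independent Gaussian of width $B^{-K}$. By Fourier inversion, its density is then uniformly within $O(B^{-K})$ of the inverse transform $f$ of $e^{-t\cdot\Sigma t/2}(1+p)$. Both have mass $O(B^{-K})$ outside radius $\log B$, the former by Hoeffding's inequality. Their $L^1$ distance is thus $O(B^{1-K})$.

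Now $f$ is the convolution of a Gaussian of small fixed variance $c_0$ with the inverse transform of $e^{-t\cdot(\Sigma-c_0)t/2}(1+p)$. The latter has integral one. It is a Gaussian density times a polynomial that equals $1+o(1)$ within radius $\log B$, so it is within $O(B^{-K})$ of a probability density in $L^1$.

Taking $K$ large, we can therefore extract an independent Gaussian from $X_0$ in every group, within the allowed error. After moving any excess variance into $Y$, the extracted field has covariance
\[
cBN^{-\beta}\sum_{j=1}^M\cos\frac{\pi(j-\frac12)(n-m)}{M}=cBMN^{-\beta}\delta_{nm}
\]
for $|n-m|<2M$. Since $BM\asymp N$, this proves (D).

Fix $a>0$ so small that $6a<2-\beta$ and $5a<(1-5a)\nu$ for some $\nu<(\beta-1)/2$. Cut the chain into boxes with between $D=\ell N^a$ and $2D$ sites. To each level $e$ of a box we attach the position $x\in[0,1]$ of the center of that box.

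\textbf{(E)} \emph{Cutting the chain into these boxes does not change the limits of $\Pi_N$.}

We use the operator method of Kunz and Souillard \cite{kun}. Fix $Y$ and a real energy $E$, and let $V=Y+\sigma\Gamma$. Let $d_r$ be the determinant of $H-E$ on the first $r$ sites. The ratios $z_r=d_r/d_{r-1}$ satisfy $z_r=V_r-E-1/z_{r-1}$. Hence
\[
\Ex(d_{r-1}^2+d_r^2)^{-1/2}=\langle f_1,UC_2UC_3\cdots UC_rf_0\rangle .
\]
Here $f_0(z)=(1+z^2)^{-1/2}$, $f_1$ is the density of $z_1$, $C_jf(z)=\Ex f(z+V_j-E)$, and $Uf(z)=|z|^{-1}f(-1/z)$ is unitary on $L^2(\mathbb R)$.

We claim that $\|C_jUC_{j+1}\|\le1-c\sigma^2$. The Fourier multiplier of $C_j$ has modulus $e^{-\sigma^2t^2/2}$. If the claim failed for small $c$, there would be a unit vector $f$ such that both $f$ and $Uf$ have norm at most $1/10$ at frequencies $|t|>1/10$. Each would then have norm at most $1/10+(5\pi)^{-1/2}<1/2$ on $[-1,1]$. This is impossible, because $U$ exchanges $[-1,1]$ with its complement. The expectation is therefore at most $C\sigma^{-1/2}e^{-c\sigma^2r}$.

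For $r=\lceil\ell N^{a/2}\rceil$, one of $|d_{r-1}|,|d_r|$ thus exceeds $N^{10}$ with probability $1-O(N^{-10})$. An imaginary part in the energy only increases these moduli. By (D), the end-to-end Green function of the corresponding segment of the true chain is then $O(N^{-8})$ at energy $E+\zeta/N$, for fixed $\zeta$ with $\mathrm{Im}\,\zeta>0$.

Apply this on both sides of a site $n$ farther than $r$ from the cuts. All Green functions are $O(N)$, so by the resolvent identity the cuts change $G_{nn}$ by $O(N^{-6})$ in mean. The other sites form a fraction $O(N^{-a/2})$ of the chain, and the energy average of $\mathrm{Im}\,G_{nn}$ is at most $\pi$. Hence $N^{-1}\mathrm{Im\,Tr}\,G=\sum_{\lambda\in\Pi_N}\mathrm{Im}(\lambda-\zeta)^{-1}$ changes by $o(1)$ in mean absolute value. These kernels span a dense subspace of $L^1$, and both processes have bounded mean density. This proves (E).

\textbf{(F)} \emph{For any $A,\epsilon>0$ there is $\delta>0$ with the following property for large $N$. After discarding an expected fraction at most $C\epsilon$ of the box levels, no two remain with $|e-e'|\le A/N$ and $|x-x'|\le\delta$.}

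Put $\eta=N^{2a}/\ell$ and $Q=N^{4a}$. Call a level \emph{regular} if its box has at most $Q$ levels within $\eta$ of it. We first show that almost all levels are regular.

Let $f_N(E,x)$ be the number of levels in $(E,E+4\eta]$ of the box at $x$, divided by $4\eta$ and by the box length. Cut the boxes further into pieces of length of order $\ell N^{-a}$, and apply (B) to each piece with $V=\xi$ and $V'=\xi-4\eta$. The cuts and the additive error in (\ref{wkb}) contribute $O(N^{-a})$ to $f_N$. By (\ref{qv}), at any fixed distance from $|E-W(x)|=2$ the exceptional pairs $(E,x)$ have measure
\[
O(\ell N^{-a-1}q(\xi)\log^3N)=O(N^{-a}\log^3N).
\]
It follows that $(\rho-f_N)_+\to0$ in $L^1(dE\,dx)$ almost surely. Both functions have integral one, so $f_N\to\rho$ in $L^1$. An irregular level lies in a window with more than $Q$ levels for a range of $E$ of length $2\eta$. The fraction of irregular levels is thus at most $2\iint_{f_N>N^a/8}f_N\to0$. We discard them.

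Next we treat pairs with $|x-x'|\le N^{-5a}$. Cover the chain by $O(N^{5a})$ overlapping segments of length $O(N^{1-5a})$, so that each such pair of boxes lies in one segment. In each segment use (D) and fix $Y$. Levels move by $O(N^{-10})$, which we allow for by doubling $A$.

Consider any chain of at most $2D$ sites whose potential is $\sigma\Gamma$ plus a fixed background. Call a level \emph{sparse} if at most $2Q$ levels lie within $\eta/4$ of it. The spatial mean of $\sigma\Gamma$ shifts all levels rigidly by an independent Gaussian of width at least $\sigma/\sqrt{2D}$, and does not affect sparseness. Sum its density over the sparse levels. Their expected number in an interval of length $4A/N$ is at most
\begin{equation}
\frac{CQ}{N}\Big(\frac{\sqrt D}{\sigma}+\frac1\eta\Big)\le C\ell N^{5a-1}\equiv w .
\label{weg}
\end{equation}
Regular levels are sparse, and different boxes have independent $\Gamma$. So a given level has on average at most $CwN^{1-5a}/D=O(N^{-a})$ regular partners in the other boxes of its segment.

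Within one box, of $r$ sites, we use the Markov property of the angle, as in Ref.~\cite{sto}. Let $J=(E_-,E_+]$ have length $4A/N$ and contain $n(J)$ levels. Let $\tau$ be the first site at which $\theta(E_+)-\theta(E_-)\ge\pi$. If $n(J)\ge2$, then $\tau\le r$. Since $\Phi_{E-V_m}=\Phi_{-V_m}\Phi_E$, the event $\tau=m$ depends only on the sites before $m$.

On this event restart both solutions from $\theta_{m-1}(E_-)$. This defines a chain on $[m,r]$ with $V_m$ replaced by $V_m-\tan\theta_{m-1}(E_-)$, and its noise is independent of the past. By monotonicity it has at least $n(J)-1$ levels in $J$. Its direct sum with the chain on $[1,m-1]$ differs from the box by rank at most two. So these levels are sparse whenever $J$ contains a regular level of the box. Writing $\mathbf 1_{\rm reg}$ for that event, (\ref{weg}) gives
\begin{align*}
\Ex[(n(J)-1)\mathbf 1_{\rm reg}]&\le w\Pr(\tau\le r)\\
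&\le\frac w\pi\Ex[\theta_r(E_+)-\theta_r(E_-)].
\end{align*}
The total increase of $\theta_r$ is $\pi r$. Integrating over the position of $J$, we find on average $O(wr)=o(r)$ regular levels with a partner in the same box.

It remains to treat distances $u=|x-x'|\in[N^{-5a},\delta]$. Discard the lowest and highest fraction $\epsilon$ of the levels in each box, and all boxes with $|\cos(2\pi x+\phi_1)|<\epsilon$. Fix all phases but $\phi_1$. For two levels with given indices, the Hellmann--Feynman formula gives
\begin{multline*}
\partial_{\phi_1}(e-e')=O(D/N)\\
-2c_N\sin[\pi(x-x')]\cos[\pi(x+x')+\phi_1].
\end{multline*}
Since $D/N=o(u)$, this is $O(u)$. For $\delta<\epsilon/(2\pi)$ its modulus is at least $c\epsilon u$ on the two retained arcs of $\phi_1$. Thus $|e-e'|\le A/N$ occurs there with probability at most $C_\epsilon A/(Nu)$, and it requires $|e-e'|\le Cu$ at $\phi_1=0$.

At most $C_\epsilon D^2u$ retained pairs of indices meet the last condition. To see this, cut a box into pieces of length of order $N^{5a}$. By (A), the potential varies by less than $N^{-5a}$ on each piece for large $N$. Comparison with clean pieces gives $O(Du)$ levels in any interval of length $Cu$ away from $W(x)\pm2$. Summing over $O(\delta N^2/D^2)$ pairs of boxes gives at most $C_\epsilon A\delta N$ close pairs on average. Choosing $\delta$ small proves (F).

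We can now identify the limit. Let $\widehat\Pi$ be a subsequential limit of the points $(N(e-E),x)$. By (F), a window of length $A$ contains at most $1+1/\delta$ points, apart from a remainder of mean $O(A\epsilon)$. The counts are therefore uniformly integrable. The calculation in (\ref{mean}) then shows that $\widehat\Pi$ has intensity exactly $\rho(E,x)$ given $Z$. By (F), its points also have distinct positions almost surely.

We claim that its $m$-point correlation measures given $Z$ have densities
\begin{equation}
r_m(\lambda_1,x_1;\dots;\lambda_m,x_m)\le\prod_{j=1}^m\rho(E,x_j).
\label{corr}
\end{equation}
For distinct $x_j\in(0,1)$, the vectors $(h_k(x_j))_{j\le m}$ with $k\ge1$ span $\mathbb R^m$, by (C). Choose $m$ phases $y=(\phi_{k_l})$ with $\Delta=|\det h_{k_l}(x_j)|>0$. Restrict $y$ to a small cube $\mathcal Q$ and the $x_j$ to small intervals $S_j$, and fix $E$ and the other phases.

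A level $e_j$ of the box at $x_j$ has $\partial e_j/\partial\phi_k=-h_k(x_j)+o(1)$. Given $\epsilon>0$, for small enough neighborhoods and large $N$ the maps $y\mapsto(e_j)$ and $y\mapsto(W(x_j))$ are therefore injective on $\mathcal Q$, with Jacobians in $(1\pm\epsilon)\Delta$. So the set of $y$ with $e_j\in E+J_j/N$ for all $j$ has volume at most
\[
\frac{\prod_j|J_j|}{(1-\epsilon)\Delta N^m}.
\]
The index of $e_j$, divided by the box length, equals $F(e_j-W(x_j))+o(1)$. The set is thus empty unless the vector of normalized indices lies within $o(1)$ of the image of $\overline{\mathcal Q}$ under $y\mapsto(F(E-W(x_j)))_j$. That image is compact and has volume at most
\[
(1+\epsilon)\Delta\int_{\mathcal Q}\prod_j\rho(E,x_j)\,dy .
\]
Sum over indices and over boxes in the $S_j$, and average against any bounded continuous nonnegative function of the fixed variables. Fatou's lemma gives (\ref{corr}) locally, with an extra factor $(1+\epsilon)/(1-\epsilon)$. Countably many such neighborhoods suffice and $\epsilon$ is arbitrary, so (\ref{corr}) follows.

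The shift $\phi_k\to\phi_k+t/N$ moves $(\lambda,x)$ to $(\lambda-th_k(x)+o(1),x)$ and changes $Z$ by $o(1)$. Hence the conditional law of $\widehat\Pi$ is invariant under these displacements for all rational $t$. By (C) they generate a dense group of translations of $(\lambda_1,\dots,\lambda_m)$, so $r_m$ does not depend on the $\lambda_j$. Invariance arguments of this kind are familiar for random line processes \cite{kal}.

By (\ref{corr}) with $m=2$, the conditional variance of $\widehat\Pi([0,T]\times S)$ is at most its mean. This count divided by $T$ thus tends to $\int_S\rho\,dx$ in probability as $T\to\infty$. For disjoint $S_j$, Fatou's lemma gives
\begin{align*}
\int_{\prod S_j}r_m\,dx&=T^{-m}\Ex\Big[\prod_j\widehat\Pi([0,T]\times S_j)\Bigm|Z\Big]\\
&\ge\prod_j\int_{S_j}\rho\,dx .
\end{align*}
So equality holds in (\ref{corr}). These correlation functions determine the Poisson process, and (i) follows from (E).

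We next consider regime (ii), $\beta>2$. Pass to a joint limit $\Pi^S$ of the processes $\Pi_N^S$ for all intervals $S$ with rational ends. By (\ref{mean}), the conditional intensity of $\Pi^S$ is at most $\int_S\rho\,dx$.

Call $x$ \emph{forbidden} if $|E-W(x)|>2$. Near such a point, eigenfunctions with energy $E+O(1/N)$ satisfy $|\psi_n|\le(1-c)\max|\psi_{n\pm1}|$. They are therefore $O(e^{-cN})$ at $x$, whether or not the chain is cut there. Such a cut moves these levels by exponentially small amounts, so $\Pi^S$ is additive when $S$ is split at a forbidden point.

The function $W$ has only countably many local extreme values. For almost every $E$, forbidden points thus accumulate at each end of each well, other than $0$ and $1$. Let $S$ shrink to a well $I$ through such points. Then $\Pi^S$ decreases to a process $\Pi^I$, and eventually equals it on any bounded window. Additivity and the intensity bound give $\Pi=\sum_I\Pi^I$, where $\Pi^I$ has intensity at most $T_I$.

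For $f=\lambda+th_k$ with rational $\lambda,t$, count the levels of the chain on $S$ below $E+\lambda/N$ after the shift $(k,t)$. Subtract the number below $E$ before the shift. These integers are tight by monotonicity, so we may assume that they converge jointly to limits $X^S(f)$. Since $q(\xi)\log^3N\to0$, we can apply (B) on closed segments exhausting a well $I\subset S$. This gives
\begin{equation}
X^S(f)-X^S(f')\ge\int_I(f-f')\rho(E,x)\,dx-1
\label{low}
\end{equation}
whenever $f>f'$ on $[0,1]$.

With constant $f$ and $f'$, (\ref{low}) shows that every closed interval of length $1/T_I$ contains a point of $\Pi^I$. Its mean number of points is at most one, so each such interval with a rational left end contains exactly one, almost surely. Hence $\Pi^I=\{\lambda:\omega_I+T_I\lambda\in\mathbb Z\}$ for some $\omega_I$.

The shifted chain has the same limiting law, so it also gives ladders, with phases $\omega_I'$. On a large window and for $S$ close to $I$, choose real representatives such that
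\begin{align*}
X^S(\lambda')&=\lfloor\omega_I+T_I\lambda'\rfloor,\\
X^S(\lambda+th_k)&=\lfloor\omega_I'+T_I\lambda\rfloor .
\end{align*}
Take $\lambda-\lambda'>|t|\max|h_k|$, with $\lambda$ just below a jump and $\lambda'$ just above one. Then (\ref{low}) gives $\omega_I'-\omega_I\ge t\int_Ih_k\rho\,dx$. Exchanging the two chains gives the opposite inequality. The conditional law of $(\omega_I)$ is therefore invariant under
\begin{equation}
\omega_I\to\omega_I+t\int_Ih_k(x)\rho(E,x)\,dx .
\end{equation}

Take integers $m_I$, finitely many and not all zero, and put $\mu=\sum_Im_I\mathbf 1_I\rho(E,\cdot)$. By this invariance, $\Ex[e^{2\pi i\sum m_I\omega_I}|Z]$ vanishes as soon as $\int h_k\mu\ne0$ for some $k\ge0$. If the only well is $(0,1)$, then $k=0$ works. Otherwise $\mu$ is integrable and is unbounded at a turning point, and it remains to check the regularity required in (C).

There are $O(4^j)$ closed intervals with ends on the grid $2^{-j}\mathbb Z$. By Borel--Cantelli, for almost every $E$ and all large $j$, the maximum and minimum of $W$ on each of them are at least $8^{-j}$ away from $E\pm2$. Inside a well, at distance $u$ or more from its ends, we thus have $2-|E-W|\ge cu^3$. By (A), the $C^\nu$ norm of $\mu$ there is $O(u^{-9/2})$ for some $\nu>1/2$. So (C) applies, and all nontrivial Fourier coefficients of the law of $(\omega_I)$ vanish. This proves (ii).

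To obtain the spacings of a single chain, we repeat both proofs with a second independent energy $E'$ included in $Z$. In regime (i), the mean number of pairs with one point from each energy and $|x-x'|\le\delta$ is $O(\delta)$. The positions thus remain distinct, and (\ref{corr}) and its equality case hold with either energy attached to each point. In regime (ii), $\mu$ includes wells of both energies. Their turning points are distinct because $E-E'\notin\{0,\pm4\}$, so the singularities cannot cancel. A well equal to $(0,1)$ is handled by shifting its own energy. In both regimes the two limits are therefore conditionally independent.

Now define
\[
\mathcal G_N(s)=\frac1{(u_2-u_1)N}\sum_{u_1N<i<u_2N}(s_i-s)_+ .
\]
Up to $o(1)$, this is the fraction of energies in the window, weighted by $\rho(E)$, for which $(N\bar g(E),N\bar g(E)+s]$ contains no unfolded level. For almost every such $E$, this interval corresponds in the limit to $0<\lambda\le s/\rho(E)$. It is empty with probability $e^{-s}$ in regime (i) and $\prod_I(1-p_Is)_+$ in regime (ii). The two-energy result gives $\mathcal G_N(s)\to\mathcal G(s)$ in mean square. These functions are convex, so their second derivatives converge as measures on $s>0$. No mass is lost, since $1-s\le\mathcal G(s)\le e^{-s}$ gives $\mathcal G'(0^+)=-1$. This completes the proof of the theorem.

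The theorem also gives the number variance $\Sigma^2(L)$ of the limiting process in an unfolded window of length $L$, at fixed $\phi$ and $E$. For $1<\beta<2$ it equals $L$. For $\beta>2$,
\begin{equation}
\Sigma^2(L)=\sum_I\{p_IL\}(1-\{p_IL\}),
\end{equation}
where braces denote the fractional part. If $\beta>3$, Sard's theorem leaves finitely many wells for almost every $E$, so $\Sigma^2$ is bounded. If $2<\beta\le3$, then for almost every $E$ and every $\epsilon>0$,
\begin{equation}
\Sigma^2(L)=O\big(L^{2(3-\beta)/(5-\beta)+\epsilon}\big).
\label{var}
\end{equation}
Indeed, a well with a turning point in which $2-|E-W|$ reaches $v$ has a stretch of length $cv^{1/\nu}$ where this depth lies in $[v/2,v]$. Integrated over $E$, the number of such wells is $O(v^{1-1/\nu})$, and the total $T_I$ of the shallower wells is $O(v^{1/2})$. Optimizing $v$ gives
\[
\int\sum_I\min(1,T_IL)\,dE=O\big(L^{2(1-\nu)/(2-\nu)}\big).
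\]
Borel--Cantelli along dyadic $L$ then yields (\ref{var}).

Equation (\ref{gap}) is the superposition rule of Berry and Robnik \cite{ber}, here with equidistant components whose independence we have proved. At a given energy, with largest weight $p_1$, no spacing exceeds $1/p_1$. There is a delta peak at $s=1/p_1$ of weight $p_1\prod_{I\ne1}(1-p_I/p_1)$, and $P(0^+)=1-\sum_Ip_I^2$. This agrees qualitatively with the peak near $s=1$ and the suppressed tail observed in Ref.~\cite{car}. The repulsion is incomplete, however: $P(0^+)>0$ whenever there are two or more wells. Every sample has an interval of such energies, because the maximum or the minimum of $W$ differs from $W(0)=W(1)$ and so forms an interior barrier.

In Ref.~\cite{car} the transition was located by extrapolating the standard deviation of the spacings to a value below one. For $\beta>2$ the limiting law does have this property, since its second moment is $2\int_0^\infty\mathcal G\,ds<2$. For $1<\beta<2$ the theorem and Fatou's lemma exclude it. A plausible reason for the discrepancy is the slow growth of $N/\ell=N^{2-\beta}$, which is only about $10$ at $\beta=1.8$ for the largest size simulated, $N=2^{17}$.

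In summary, Poisson statistics holds throughout $1<\beta<2$, and for every $\beta>2$ it is replaced by a sample-dependent superposition of independent ladders. The threshold is therefore exactly $\beta_c=2$, and Eq.~(\ref{gap}) gives the spacing distributions above it. We have not treated $\beta\le1$, where there is no continuous limiting profile, and the statistics at the point $\beta=2$ remains open.

\end{document}
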